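\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\KL}{K_L\to\pi^0\nu\bar\nu}
\newcommand{\KP}{K^+\to\pi^+\nu\bar\nu}
\newcommand{\epe}{\epsilon_K'/\epsilon_K}
\begin{document}

\begin{center}
{\bf\LARGE The reach of the gluino Z-penguin in kaon\\[2mm]
decays with a $10$ TeV stop and a long-lived vacuum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how large the gluino Z-penguin for $s\to d$ can be when the electroweak vacuum is long-lived. We prove an upper bound that holds for an arbitrary $6\times6$ down-squark mass matrix, to all orders in the mass insertions. We also prove a sufficient condition for longevity that covers all sfermion directions. It is met by spectra that attain about $65\%$ of the upper bound. If all down squarks weigh at least $10$ TeV, the gluino Z-penguin gives ${\rm BR}(\KL)\le6.9\times10^{-11}$, and at most $4.2\times10^{-11}$ if it also raises $\epe$. A much larger effect is possible in a split-family spectrum with $10$ TeV stop and sbottom, provided that the gluino is pseudo-Dirac. There we obtain ${\rm BR}(\KL)=(1.2$--$2.0)\times10^{-10}$ together with an enhanced $\epe$. The vacuum is long-lived, the SUSY box diagrams do not disturb $\epsilon_K$, and $\KP$ agrees with the 2026 NA62 result.
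\end{abstract}

\section{Introduction}

The NA62 measurement of $\KP$ now agrees with the standard model (SM) at the $20\%$ level \cite{NA62}. Much room for new physics remains in the CP violating mode $\KL$ and in $\epe$. Both can be enhanced by effective Z couplings \cite{EKMY} or by a $Z'$ boson \cite{BBLS}. We ask whether supersymmetry (SUSY) can do the same when the stop is near $10$ TeV, as the Higgs mass suggests.

The natural candidate is the Z-penguin with two left-right squark mixings \cite{CI}. Tanimoto and Yamamoto \cite{TY} studied the gluino loop with $10$ TeV squarks. They found ${\rm BR}(\KL)$ up to $4\times10^{-10}$, and up to $1.0\times10^{-10}$ together with an enhanced $\epe$. In the split-family spectrum, where the first two families are near $2$ TeV, they concluded that no enhancement is possible.

Large left-right mixing, however, destabilizes the vacuum \cite{CD,Park,EMUY}, and this constraint was not imposed in ref.~\cite{TY}. Endo et al.~\cite{Endo} included it by computing the bounce numerically for particular trilinear couplings. They found that a shift of $10^{-3}$ in $\epe$ needs squarks below $5.6$ TeV. A different mechanism, based on box diagrams, gives up to twice the SM rate of $\KL$ for squarks above $1.5$ TeV with a $1\%$ tuning \cite{CDKN}. These studies treat chosen flavor textures, so they leave open whether another texture does much better.

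In this work we answer that question for the gluino Z-penguin. We bound it for every texture, and we construct spectra that come close to the bound. The bound shows that no choice of squark mixing restores the enhancement of ref.~\cite{TY} at $10$ TeV. The construction extends the mass reach of $\epe$ to about $9$ TeV. Applied to the split-family spectrum with a pseudo-Dirac gluino, it gives $4$ to $6.5$ times the SM rate of $\KL$ together with an enhanced $\epe$.

Several ingredients are borrowed. The variational form of the bounce action is due to refs.~\cite{CGM,BL}, and general lower bounds on it were given in ref.~\cite{lower}. Dirac gluinos are known to suppress chirality flips \cite{Dirac}, and the chromomagnetic contribution to $\epe$ is also well known \cite{MM}. The protection of $\epsilon_K$ by a phase $\pi/2$ was used in refs.~\cite{Blanke,TY}.

Section 2 collects the observables, and section 3 states the bounds. We apply them in section 4 and summarize in section 5. The proofs are given in Appendices A, B and C.

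\section{Observables}

\subsection{$\KL$ and $\KP$}

Let $\delta g_{L,R}$ be the SUSY corrections to the Z couplings $T_3-Qs_w^2$ of the down quarks. We define
\begin{equation}
X_{L,R}=N_Z\,(\delta g_{L,R})_{sd},\qquad N_Z=2\pi s_w^2/\alpha\simeq186 .
\end{equation}
These add to the SM amplitude $V_{ts}^*V_{td}X_t$. With the inputs of refs.~\cite{EKMY,Endo},
\begin{align}
{\rm BR}(\KL)&=3.0\times10^{-11}\left[1+\frac{{\rm Im}(X_L+X_R)}{2.12\times10^{-4}}\right]^2,\label{KL}\\
{\rm BR}(\KP)&=7.8\times10^{-11}\left[1-\frac{{\rm Re}(X_L+X_R)}{7.1\times10^{-4}}\right]^2
+0.23\,{\rm BR}(\KL).\label{KP}
\end{align}
The data are ${\rm BR}(\KP)=(9.6^{+1.9}_{-1.8})\times10^{-11}$ and ${\rm BR}(\KL)<2.2\times10^{-9}$ \cite{NA62,BBLS}.

\subsection{$\epsilon_K$ and $\epe$}

For $\epsilon_K$ we adopt the $2\sigma$ range of ref.~\cite{Endo},
\begin{equation}
-2.5\times10^{-4}<\epsilon_K^{\rm SUSY}<4.7\times10^{-4}.\label{epsK}
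\end{equation}
It constrains the SUSY box diagrams and also the top loops with one insertion of $X_{L,R}$ \cite{EKMY,BBCJ}.

The measured value of $\epe$ is $(16.6\pm2.3)\times10^{-4}$. The SM estimates range from $(5\pm2)\times10^{-4}$ to $(21.7\pm8.4)\times10^{-4}$ \cite{BBLS}, so shifts up to about $+10^{-3}$ are of interest. The Z-penguin gives \cite{EKMY}
\begin{equation}
(\epe)_Z=-8.0\,\left[{\rm Im}X_L+3.33\,{\rm Im}X_R\right].\label{epsZ}
\end{equation}
The operator $m_s\,\bar s\sigma^{\mu\nu}T^aP_Ld\,G^a_{\mu\nu}$, with coefficient $C_{8g}/{\rm TeV}^2$ at $160$ GeV, gives \cite{master}
\begin{equation}
(\epe)_g=(-0.35\pm0.12)\,{\rm Im}\,C_{8g}.\label{epsg}
\end{equation}

\subsection{Lifetime of the vacuum}

Consider a Euclidean scalar configuration that tends to the electroweak vacuum, where we set $V=0$. Put $K=\int d^4x\sum|\partial\phi|^2$ and $U=\int d^4x\,V$. The least bounce action is \cite{CGM,BL}
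\begin{equation}
S_B=\inf_{U<0}\frac{K^2}{4|U|}.
\end{equation}
As in refs.~\cite{EMUY,Endo}, we use the tree-level potential at zero temperature. We call the vacuum long-lived if $S_B\ge S_0=400$. This is equivalent to
\begin{equation}
E\equiv U+\frac{K^2}{4S_0}\ge0\quad\mbox{for every configuration.}\label{E}
\end{equation}

\section{SUSY flavor mixing}

In the quark mass basis, we write the down-squark mass matrix as
\begin{equation}
{\cal M}^2=\begin{pmatrix}M_L^2&vT\\ vT^\dagger&M_R^2\end{pmatrix},\qquad v=174\ {\rm GeV}.
\end{equation}
The $3\times3$ matrix $T$ is the total trilinear coupling to the light Higgs doublet $H$. It contains the $A$ terms, the $\mu$ term and any non-holomorphic soft term \cite{HR}.

Let $G(t)=(t+{\cal M}^2)^{-1}$. For a Majorana or Dirac gluino of mass $M_3$, the one-loop amplitude can be written as (Appendix B)
\begin{equation}
X_L=\eta N_Z\frac{\alpha_s}{6\pi}(W_L)_{sd},\qquad
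W_L=\int_0^\infty\frac{t^2\,dt}{t+M_3^2}\,G_{LR}G_{RL}.\label{W}
\end{equation}
For $X_R$ one exchanges $L$ and $R$ and reverses the sign. The factor $\eta=1-6y_t^2\ln(m/m_Z)/(16\pi^2)$ describes the running from the squark scale $m$ \cite{Endo}. We use the notation
\begin{align}
X_0(m)&=\eta N_Z\frac{\alpha_s v^2}{72\pi m^2},\qquad \lambda=\frac{g^2+g'^2}{8}=0.066,\\
F(r)&=\int_0^\infty\frac{6t^2\,dt}{(t+r)(t+1)^4}=\frac{1-6r+3r^2+2r^3-6r^2\ln r}{(1-r)^4}.
\end{align}
Thus $F(0)=1$, $F(1/16)=0.909$ and $F(1)=1/2$. We denote by $y$ the largest singular value of the down-type Yukawa matrix in the superpotential. We assume $y\cos\beta\le0.05$, which is almost four times $m_b/v$ at the SUSY scale.

\medskip\noindent{\bf Result I (necessary condition).}
{\it If the vacuum is long-lived, then all unit vectors $\xi,\zeta\in\mathbb C^3$ satisfy}
\begin{equation}
|\xi^\dagger T\zeta|^2\le\frac{\kappa_+^2}{2}\left(\xi^\dagger M_L^2\xi+\zeta^\dagger M_R^2\zeta\right),\label{R1}
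\end{equation}
{\it where}
\begin{equation}
\kappa_+^2=16\left[(\lambda+y^2\cos^2\beta)\ell_2+2\omega
+\sqrt{(\lambda\ell_4+\omega)\Big(\frac{\lambda+y^2}{4}+4\omega\Big)}\right],\label{kplus}
\end{equation}
{\it with $\omega=\pi^2/S_0$, $\ell_2=\ln(4/3)$ and $\ell_4=18\ln3-28\ln2$.}

\medskip\noindent
Numerically, $\kappa_+^2<2.36$ for $y\le0.2$, and $\kappa_+^2<3.25$ for $y\le1$.

\medskip\noindent{\bf Result II (bound on the Z-penguin).}
{\it Suppose that the vacuum is long-lived and that all six down squarks have mass at least $m>\kappa_+v$. Then}
\begin{equation}
|X_L|,\ |X_R|\le X_0(m)\,\kappa_+^2\,\frac{F(M_3^2/m^2)+0.068}{(1-\kappa_+^2v^2/m^2)^2}.\label{R2}
\end{equation}

\noindent
No assumption is made here on the mixing angles, the phases, the mass splittings or the heavy Higgs mass.

\medskip\noindent{\bf Result III (sufficient condition).}
{\it Let $\tan\beta=10$, let R parity be conserved, and let the heavy Higgs doublet be decoupled. For $m\ge2$ TeV define}
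\begin{equation}
\tau=\kappa_-m,\qquad\kappa_-^2=1.75,\qquad\hat m^2=m^2+\tau v.
\end{equation}
{\it Assume that}
\begin{itemize}
\item {\it $\|T\|\le\tau$, and $M_L^2$, $M_R^2$ and the soft mass matrix of the slepton doublets are at least $\hat m^2$;}
\item {\it each up squark and charged slepton has a flavor-diagonal trilinear coupling $y_fa_f$ to $H$, and a right-handed soft mass squared of at least $\hat m^2+|a_f|^2$.}
\end{itemize}
{\it Then the vacuum is long-lived against decay along any path in the space of $H$ and all sfermions.}

\medskip
Decoupling means that the quartic term induced by heavy Higgs exchange is negligible. Its coefficient is about $\tau^2\tan^2\beta/m_A^2$ if $T$ comes from an $A$ term, and $\tau^2\cot^2\beta/m_A^2$ if it comes from a non-holomorphic term.

Result III shows that Eq.~(\ref{R2}) is nearly optimal. Take $M_L^2=M_R^2=\hat m^2$ and
\begin{equation}
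T=\tau_L\,\xi e_3^\dagger+\tau_R\,e_3\zeta^\dagger,\qquad
\xi=\frac{(e^{i\phi_L},1,0)^T}{\sqrt2},\quad\zeta=\frac{(e^{i\phi_R},1,0)^T}{\sqrt2},\label{texture}
\end{equation}
where $e_i$ are the flavor basis vectors and $0\le\tau_{L,R}\le\tau$. Then $\|T\|\le\tau$, and no down squark is lighter than $m$. In the $1$--$2$ block,
\begin{equation}
G_{LR}G_{RL}=\frac{\tau_L^2v^2\,\xi\xi^\dagger}{[(t+\hat m^2)^2-\tau_L^2v^2]^2},\label{GG}
\end{equation}
and similarly for the other chirality. Hence $X_L$ and $X_R$ independently take every complex value of modulus up to
\begin{equation}
X_*=X_0(m)\,\kappa_-^2\,F(M_3^2/\hat m^2)\,\frac{m^4}{\hat m^4}.\label{Xstar}
\end{equation}

\section{Numerical analysis}

\subsection{Set-up of parameters}

All numbers below are obtained by evaluating closed formulae. We take
\begin{itemize}
\item $\alpha_s=0.083,\ 0.081,\ 0.080,\ 0.072$ at $2,\ 2.5,\ 3,\ 10$ TeV;
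\item $y_t^2=0.75$ in $\eta$, so that $X_0(10\ {\rm TeV})=1.55\times10^{-5}$;
\item $m_s=45$ MeV at $2$--$3$ TeV.
\end{itemize}
The checks of $\epsilon_K$, $\Delta M_K$ and the radiative $B$ decays are leading-order estimates. They are not part of Results I--III.

\subsection{Results for $10$ TeV squarks}

Ref.~\cite{TY} uses sbottoms of $10$ and $15$ TeV with a mixing angle $\theta^b_{LR}=0.1$--$0.3$. For this spectrum, Eq.~(\ref{R1}) reads
\begin{equation}
(m_{\tilde b_2}^2-m_{\tilde b_1}^2)\sin2\theta^b_{LR}\le\kappa_+v\sqrt{2(m_{\tilde b_1}^2+m_{\tilde b_2}^2)},
\end{equation}
which gives $\theta^b_{LR}<0.028$. Table~\ref{t1} shows what any texture can achieve. Its last column follows from Eq.~(\ref{epsZ}) in the form
\begin{equation}
{\rm Im}(X_L+X_R)=0.70\,{\rm Im}X_L-(\epe)_Z/26.6 .
\end{equation}

\begin{table}[h]
\centering\small
\begin{tabular}{lcccc}
\hline
&$|X_{L,R}|$&$|(\epe)_Z|$&BR&BR if $(\epe)_Z\ge0$\\
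&$[10^{-5}]$&$[10^{-4}]$&$[10^{-11}]$&$[10^{-11}]$\\
\hline
bound: $y\le1$, any $M_3$&5.4&19&6.9&4.2\\
bound: $y\le0.2$, $M_3=10$ TeV&2.1&7.3&4.3&3.5\\
bound: $y\le0.2$, $M_3=2.5$ TeV&3.6&12.5&5.4&3.8\\
attained: $M_3=2.5$ TeV&2.3&8.1&4.4&3.4\\
\hline
\end{tabular}
\caption{Largest effects of the gluino Z-penguin for $m=10$ TeV, from Eqs.~(\ref{R2}) and (\ref{Xstar}). BR refers to $\KL$. Each column is maximized separately under the vacuum constraint alone.}
\label{t1}
\end{table}

For $y\le1$, the gluino Z-penguin can give ${\rm BR}(\KL)\ge10^{-10}$ only if some down squark is lighter than $8.0$ TeV. If it must also raise $\epe$, this mass falls to $4.9$ TeV. The exclusion at $10$ TeV has a margin against loop corrections to the potential. Even if $\lambda$ is doubled to $0.13$, the bound $6.9\times10^{-11}$ only moves to $8.1\times10^{-11}$.

In the other direction, take the texture (\ref{texture}) with $X_L=X_R=-iX_*$ and $M_3=2.5$ TeV. At $m=9$ TeV it gives $X_*=2.9\times10^{-5}$ and $(\epe)_Z=1.0\times10^{-3}$. This exceeds the reach of $5.6$ TeV in ref.~\cite{Endo}. Our spectrum profits from a gluino lighter than the squarks and from the decoupled heavy Higgs doublet.

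This texture has a price. The coupling $X_R$ shifts $\epsilon_K$ by about $-7\times10^{-4}$ \cite{EKMY}. The shift must be partly cancelled by a gluino box, for which a $1$--$2$ entry of $M_L^2$ of a few percent is enough. The gluino corrections to the quark mass matrix require a percent-level tuning of the Yukawa couplings \cite{CN}. From the formulae of ref.~\cite{Endo}, we estimate the $b\to s\gamma$ and $b\to d\gamma$ amplitudes at roughly $10\%$ and $50\%$ of their SM values. The next example avoids these problems.

\subsection{Results for the split-family spectrum}

We put the third family at $10$ TeV and choose
\begin{equation}
M_L^2=M_R^2={\rm diag}\big(\hat m^2,\hat m^2,(10\ {\rm TeV})^2\big),\qquad
T=\frac{\tau}{\sqrt2}\begin{pmatrix}0&-i&0\\0&1&0\\0&0&0\end{pmatrix}.\label{split}
\end{equation}
The other sfermions obey the conditions of Result III, which allow a stop mixing $|a_t|$ up to $9.5$ TeV. The transition now passes through $\tilde s_R$. The third family does not mix, so there is no gluino contribution to flavor-changing $B$ processes at one loop.

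With a Majorana gluino, Eq.~(\ref{split}) would give a far too large $s\to d$ dipole. We therefore add a color octet chiral multiplet and take the gluino mass matrix
\begin{equation}
\begin{pmatrix}M_M&M_3\\M_3&M_M\end{pmatrix},\qquad M_3=\hat m,\quad|M_M|\ll M_3,
\end{equation}
with real entries. The eigenvalues are $M_M\pm M_3$, and each eigenstate is half gaugino. The Z-penguin is even in the mass, so it is unchanged up to ${\cal O}(M_M^2/M_3^2)$. The dipole is odd in the mass, so it is proportional to $M_M$. Result III still holds, as shown in Appendix C.

Eq.~(\ref{GG}) applies with $\xi=(-i,1,0)^T/\sqrt2$. It gives $X_L=iX_*$ to within $1\%$, while $X_R=0$. The dipole coefficient at the SUSY scale is (Appendix B)
\begin{equation}
\frac{|C_{8g}|}{{\rm TeV}^2}=\frac{11}{15}\,\frac{\alpha_sg_s}{16\pi}\,\frac{|M_M|\,\tau v}{\sqrt2\,m_s\hat m^4}.\label{C8}
\end{equation}
It is purely imaginary, and its sign follows that of $M_M$. Running to $160$ GeV multiplies it by $0.95$. Thus $\tau$ controls $\KL$, and $M_M$ then controls $\epe$ independently. The predictions are given in Table~\ref{t2}.

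\begin{table}[h]
\centering
\begin{tabular}{lccc}
\hline
lightest down squark $m$ [TeV]&2.0&2.5&3.0\\
$M_3=\hat m$ [TeV]&2.11&2.61&3.11\\
\hline
${\rm Im}X_L$ $[10^{-4}]$&3.31&2.14&1.50\\
${\rm BR}(\KL)$ $[10^{-11}]$&19.7&12.1&8.8\\
${\rm BR}(\KP)$ $[10^{-11}]$&12.3&10.6&9.8\\
$(\epe)_Z$ $[10^{-4}]$&$-26.5$&$-17.1$&$-12.0$\\
$|(\epe)_g|$ for $|M_M|=10$ GeV $[10^{-4}]$&15&7.7&4.5\\
$|M_M|$ for a total shift of $+10^{-3}$ [GeV]&24&35&49\\
\hline
\end{tabular}
\caption{The split-family model of Eq.~(\ref{split}). The last two rows carry the $35\%$ error of Eq.~(\ref{epsg}).}
\label{t2}
\end{table}

At $m=2.5$ TeV the rate of $\KL$ is four times the SM one, and $\KP$ is $0.5\sigma$ above the NA62 value. At $m=2$ TeV the factor is $6.5$ and the deviation is $1.4\sigma$. Neutralino loops increase $X_L$ by about $10\%$, which we have not included. A Majorana bino adds a dipole of the same order as Eq.~(\ref{C8}), which is absorbed in the choice of $M_M$.

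The other kaon constraints are met as follows.
\begin{itemize}
\item The rephasing $d\to id$ makes the squark sector real, and it multiplies $\Delta S=2$ operators by $-1$. Hence the gluino and neutralino boxes are real and do not contribute to $\epsilon_K$.
\item The boxes are also small. Operators with a right-handed $d$ quark are absent, because $\tilde d_R$ does not mix. The scalar operators need two Majorana masses. The left-handed vector operator has the coefficient
\[
|C_1|\simeq\frac{11}{36}\,\frac{\alpha_s^2}{105\,\hat m^2}\left(\frac{\tau^2v^2}{2\hat m^4}\right)^2<2\times10^{-16}\ {\rm GeV}^{-2},
\]
whereas $\Delta M_K$ allows about $10^{-12}\ {\rm GeV}^{-2}$ \cite{UTfit}.
\item Since $X_R=0$, the top loops have no chiral enhancement. Eq.~(4.12) of ref.~\cite{Endo} gives a positive shift of $\epsilon_K$ below $10^{-4}$.
\item The dipole changes the phase of the $I=0$ amplitude. This shifts $\epsilon_K$ by about $-22\,|\epsilon_K|\,(\epe)_g$, which is at most $1.8\times10^{-4}$ in size. The sum of the two shifts lies in the range (\ref{epsK}).
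\item Since ${\rm Re}X_L=0$, the short-distance part of $K_L\to\mu^+\mu^-$ is unchanged.
\end{itemize}
The gluino correction to the quark mass matrix has the size $\alpha_s|M_M|v|T_{ij}|/(9\pi\hat m^2)\simeq6$ MeV. This is below $|V_{us}|m_s$, so the Yukawa couplings need no tuning.

\subsection{Electric dipole moments}

For the texture (\ref{texture}), $G_{LR}$ has the same zero entries as $T$. Its diagonal vanishes, and so do the one-loop gluino EDMs and chromo-EDMs. For Eq.~(\ref{split}), the only diagonal entry is the real $ss$ one. These moments then vanish provided that the gaugino masses are real, as we have assumed.

\section{Summary and discussions}

We have bounded the gluino Z-penguin for an arbitrary squark mass matrix, using only the lifetime of the vacuum. For $10$ TeV squarks and moderate $\tan\beta$, explicit spectra attain about $65\%$ of the bound. The largest possible amplitude is therefore known to within a factor of about $1.5$. It is too small to give ${\rm BR}(\KL)=10^{-10}$, although a shift of $10^{-3}$ in $\epe$ is possible up to about $9$ TeV.

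A $10$ TeV stop is nevertheless compatible with a large effect. With the first two families at $2$--$2.5$ TeV and a pseudo-Dirac gluino, ${\rm BR}(\KL)$ reaches $(1.2$--$2.0)\times10^{-10}$ while $\epe$ is enhanced. This exceeds the simultaneous enhancement of ref.~\cite{TY}, and here the vacuum is proved to be long-lived. The model lies on the line ${\rm BR}(\KP)=7.8\times10^{-11}+0.23\,{\rm BR}(\KL)$, which NA62 and KOTO~II can test.

The results have some limitations. They refer to the one-loop amplitude and the tree-level bounce, and Result II does not cover chargino, charged Higgs or box contributions. The split-family model goes beyond the MSSM by one octet multiplet. We have not fitted the Higgs mass or recast the LHC searches. The lighter spectra in Table~\ref{t2} presuppose a compressed spectrum with a heavy lightest superpartner.

\appendix
\section*{Appendix A : Proof of Result I}

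Take $\tilde d_L=q\,\xi$ and $\tilde d_R=e^{i\varphi}q\,\zeta$ with the same color, and let $|H|=h\ge v$. Set all other fields to zero, including the heavy doublet. The color and electromagnetic D terms vanish. Put
\[
c=-\cos2\beta,\qquad T_0=|\xi^\dagger T\zeta|,\qquad 2\bar m^2=\xi^\dagger M_L^2\xi+\zeta^\dagger M_R^2\zeta .
\]
For a suitable phase $\varphi$,
\begin{align}
V&=2\bar m^2q^2-2T_0hq^2+\lambda\left[c(h^2-v^2)+q^2\right]^2+V_F,\\
V_F&\le y^2q^4+2y^2\cos^2\beta\,(h^2-v^2)q^2 .
\end{align}
With $s=x^2/R^2$ and $f=(1-e^{-s})/s$, we choose
\begin{equation}
q=q_0e^{-s/2},\qquad h=\max(v,h_0),\qquad h_0=\rho\,q_0f .
\end{equation}
Then $h\ge h_0$, $0\le h^2-v^2\le h_0^2$ and $|\partial h|\le|\partial h_0|$. So $E$ can only increase if we replace $h$ by $h_0$, $v$ by $0$ and $c$ by $1$.

We have $d^4x=\pi^2R^4s\,ds$ and $-\partial^2f=4e^{-s}/R^2$. The integrals needed are
\begin{equation}
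\int_0^\infty s\,ds\,\left\{e^{-s},\ fe^{-s},\ e^{-2s},\ f^2e^{-s},\ f^4\right\}
=\left\{1,\ \tfrac12,\ \tfrac14,\ \ell_2,\ \ell_4\right\}.
\end{equation}
The kinetic term is $K=\pi^2q_0^2R^2(2\rho^2+4)$. Therefore
\begin{align}
E&\le\pi^2R^4q_0^2\left[2\bar m^2-T_0\rho\,q_0+P(\rho)\,q_0^2\right],\\
P(\rho)&=(\lambda\ell_4+\omega)\rho^4+\left[2(\lambda+y^2\cos^2\beta)\ell_2+4\omega\right]\rho^2
+\frac{\lambda+y^2}{4}+4\omega .
\end{align}
Eq.~(\ref{E}) must hold for every $q_0>0$, which requires $T_0^2\le8\bar m^2P(\rho)/\rho^2$. Minimizing over $\rho$ gives Eqs.~(\ref{R1}) and (\ref{kplus}).

\section*{Appendix B : Gluino amplitudes and proof of Result II}

\subsection*{B1 : Z-penguin}

Consider a constant Euclidean background $a_\mu=g_ZZ_\mu$. The Z charges of the squarks form the matrix ${\cal N}={\rm diag}(g_L,g_R)$, with $g_R-g_L=1/2$. The chirality-conserving self-energy of the left-handed quarks is
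\begin{equation}
\Sigma_L=\frac{8g_s^2}{3}\int\frac{d^4k}{(2\pi)^4}\,\frac{-i\gamma\cdot k}{k^2+M_3^2}
\left[\frac{1}{(k+p+a{\cal N})^2+{\cal M}^2}\right]_{LL}.
\end{equation}
To first order in $p$ and $a$, with $t=k^2$, this becomes
\begin{equation}
\Sigma_L=\frac{i\alpha_s}{3\pi}\int\frac{t^2\,dt}{t+M_3^2}\,\big[G\,\gamma\cdot(p+a{\cal N})\,G\big]_{LL}.
\end{equation}
The part proportional to $\gamma\cdot(p+g_La)$ is removed by wave-function renormalization. The finite remainder is $\delta g_L=(\alpha_s/6\pi)W_L$. For right-handed quarks the charge difference has the opposite sign. This gives Eq.~(\ref{W}). For degenerate squarks and at lowest order in $T$, it reproduces Eqs.~(3.1)--(3.3) and (3.5) of ref.~\cite{Endo}.

\subsection*{B2 : Proof of Result II}

We use units with $m=1$. Since ${\cal M}^2\ge1$, also $M_{L,R}^2\ge1$. Let $\chi$ be a positive function and let $u,w$ be unit vectors. Apply Eq.~(\ref{R1}) to the directions of $\chi(M_L^2)u$ and $\chi(M_R^2)w$. In the eigenbases of $M_L^2$ and $M_R^2$, with eigenvalues $x_i$ and $z_j$, this gives
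\begin{equation}
|u^\dagger\chi(M_L^2)T\chi(M_R^2)w|^2\le\kappa_+^2\sum_{i,j}|u_i|^2|w_j|^2\,\frac{x_i+z_j}{2}\,\chi(x_i)^2\chi(z_j)^2 .
\end{equation}
The weights $|u_i|^2|w_j|^2$ sum to one, so
\begin{equation}
\|\chi(M_L^2)T\chi(M_R^2)\|^2\le\kappa_+^2\sup_{x,z\ge1}\frac{x+z}{2}\,\chi(x)^2\chi(z)^2 .\label{lemma}
\end{equation}

Put $R_{L,R}=(t+M_{L,R}^2)^{-1}$, and first take $\chi(x)=1/(t+x)$. At fixed $x+z$, the product $(t+x)(t+z)$ is smallest at $x=1$. The remaining maximum is at $z=\max(1,t-2)$. Hence $\|R_LTR_R\|^2\le\kappa_+^2\,p(t)$, where
\begin{equation}
p(t)=\frac{1}{(t+1)^4}\quad(t\le3),\qquad p(t)=\frac{1}{8(t+1)^2(t-1)}\quad(t\ge3).
\end{equation}
Note that $p(t)\ge(t+1)^{-4}$ for all $t$.

Next we include the higher mass insertions. Let $\Xi=vR_L^{1/2}TR_R^{1/2}$ and $\delta=\kappa_+^2v^2<1$. Eq.~(\ref{lemma}) with $\chi(x)=(t+x)^{-1/2}$ gives $\|\Xi\|^2\le\delta/(t+1)$. Block inversion gives
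\begin{equation}
G_{LR}=-vR_LTR_R-R_L^{1/2}\,\Xi\,\Xi^\dagger\Xi\,(1-\Xi^\dagger\Xi)^{-1}R_R^{1/2}.
\end{equation}
The norm of the second term is at most $\delta^{3/2}(t+1)^{-5/2}/(1-\delta)$, which does not exceed $\delta^{3/2}\sqrt{p}/(1-\delta)$. So $\|G_{LR}\|^2\le\delta\,p(t)/(1-\delta)^2$.

Elementary integration gives
\begin{equation}
\int_0^\infty t\,p(t)\,dt=\frac{9}{64}+\frac18\left(\frac{\ln2}{4}+\frac18\right)=\frac{5+\ln2}{32}.
\end{equation}
We apply $t^2/(t+r)\le t$ to the non-negative difference $p-(t+1)^{-4}$ and find
\begin{equation}
\int_0^\infty\frac{6t^2p(t)}{t+r}\,dt\le F(r)+\frac{3(5+\ln2)}{16}-1<F(r)+0.068 .
\end{equation}
Thus $\|W_{L,R}\|\le\delta\,[F(M_3^2)+0.068]/[6(1-\delta)^2]$.

Finally, each $W$ is positive semi-definite, so $W-\frac12\|W\|$ has norm at most $\frac12\|W\|$. It has the same off-diagonal entries as $W$. Hence $|W_{sd}|\le\frac12\|W\|$, and Eq.~(\ref{R2}) follows.

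\subsection*{B3 : Chromomagnetic dipole}

For a Majorana gluino of mass $M$, we expand Eq.~(4.43) of ref.~\cite{Endo} to first order in $T$. Up to a sign, the coefficient of $\bar s\sigma^{\mu\nu}T^aP_Ld\,G^a_{\mu\nu}$ is
\begin{equation}
\frac{\alpha_sg_s}{16\pi}\,vT_{12}^*\,\Phi(M),\qquad
\Phi(M)=\frac{\phi(\hat m^2/M^2)}{M^3},\qquad\phi=\tfrac13D_2'-3D_4',
\end{equation}
where
\begin{equation}
D_2(x)=\frac{x^2-1-2x\ln x}{(1-x)^3},\qquad D_4(x)=\frac{3x^2-4x+1-2x^2\ln x}{(1-x)^3}.
\end{equation}
These give $\phi(1)=5/9$ and $\phi'(1)=-7/15$. The average over the masses $M_M\pm M_3$ is $M_M\Phi'(M_3)$ to first order in $M_M$. At $M_3=\hat m$,
\begin{equation}
\Phi'(M_3)=-\frac{3\phi(1)+2\phi'(1)}{\hat m^4}=-\frac{11}{15\,\hat m^4},
\end{equation}
which gives Eq.~(\ref{C8}).

\section*{Appendix C : Proof of Result III}

\subsection*{C1 : A pointwise bound on the potential}

Collect all sfermions in a vector $\tilde f$. Put $\psi=|\tilde f|$, $u=\max(|H|-v,0)$ and $D=|H|^2-v^2$. Then
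\begin{equation}
V=\lambda c^2D^2+\tilde f^\dagger M^2(H)\tilde f+V_4(\tilde f),
\end{equation}
where $\lambda c=0.0647$ and $\lambda c^2>\lambda_H\equiv0.063$. The term $V_4$ is a sum of squares of F and D terms, and we drop it. With a Dirac gluino, the scalar octet enters through the square of the color D term \cite{Dirac} and through its own mass terms, which we take to be non-negative. These terms are dropped as well.

We claim that
\begin{equation}
M^2(H)\ge m_0^2-\max\left(\tau u-bu^2,\ nu^2\right),\label{claim}
\end{equation}
with $b=0.057$, $n=0.135$ and $m_0^2=m^2-m_Z^2>0.997\,m^2$. The D terms add $2\lambda c\,n_f|H|^2$ to each mass squared, where $n_f=-2(T_3-Qs_w^2)$ and $|n_f|\le1$. Note also that $v/\tau<0.066$.

{\it Up squarks and sleptons.} The F term of the left-handed field, the trilinear term and the extra mass $|a_f|^2$ form the square $\big|y_f|H|\tilde f_L+a_f\tilde f_R\big|^2$. Since $2\lambda cv^2<\tau v$, all eigenvalues are at least $m^2-2\lambda c\,u(u+2v)$. For $u\ge5\tau$ we have $2\lambda c(u+2v)\le nu$. For $u\le5\tau$ we have $2\lambda c(u+2v)+bu\le5\tau(n+b)<\tau$. Eq.~(\ref{claim}) holds in both cases.

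{\it Down squarks.} For $|H|\le v$, the eigenvalues exceed $\hat m^2-\tau v-m_Z^2=m_0^2$. For $|H|\ge v$, the F terms only raise them. The two charges $n_f$ have sum $1$ and difference $d=1-4s_w^2/3<0.7$. The lowest eigenvalue is therefore at least
\begin{equation}
\hat m^2+\lambda cD-\sqrt{\tau^2|H|^2+(\lambda c\,dD)^2}.
\end{equation}
This is at least $m^2-\tau u$, which proves Eq.~(\ref{claim}) for $u\ge\tau/n$. For $u\le\tau/n$, we use $\sqrt{x^2+z^2}\le x+z^2/(2x)$ and $u^2\le D\le|H|^2$. The eigenvalue is then at least
\begin{equation}
m^2-\tau u+\lambda cD\left[1-\frac{\lambda c\,d^2}{2}\left(\frac1n+\frac v\tau\right)\right]\ge m^2-\tau u+bu^2 .
\end{equation}
This completes the proof of Eq.~(\ref{claim}).

\subsection*{C2 : Two functional inequalities}

The sharp Sobolev inequality in four dimensions is \cite{Sobolev}
\begin{equation}
\|\partial u\|_2^2\ge C\,\|u\|_4^2,\qquad C=8\pi/\sqrt6 .\label{Sob}
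\end{equation}
We also need a Gagliardo--Nirenberg inequality, which we derive by Nasibov's method \cite{Nasibov}. The sharp Hausdorff--Young inequality \cite{Beckner}, with the measure $d^4p/(2\pi)^4$, states that
\begin{equation}
\|\psi\|_{8/3}\le A\,\|\hat\psi\|_{8/5},\qquad A^4=\frac{(8/5)^5}{(8/3)^3}=\frac{1728}{3125}.
\end{equation}
For any $\nu>0$, H\"older's inequality gives
\begin{equation}
\|\hat\psi\|_{8/5}^2\le\left(\|\partial\psi\|_2^2+\nu^2\|\psi\|_2^2\right)\left\|\frac{1}{p^2+\nu^2}\right\|_4
=\frac{\|\partial\psi\|_2^2+\nu^2\|\psi\|_2^2}{(96\pi^2)^{1/4}\,\nu}.
\end{equation}
Optimizing $\nu$, we obtain
\begin{equation}
\|\psi\|_{8/3}^4\le\frac{\gamma}{C}\,\|\psi\|_2^2\,\|\partial\psi\|_2^2,\qquad
\gamma=\frac{4A^4C}{\sqrt{96\pi^2}}=\frac{2304}{3125}.\label{GN}
\end{equation}

\subsection*{C3 : Positivity of $E$}

Let $\Omega_1$ be the region where the first entry of the maximum in Eq.~(\ref{claim}) is the larger one, and let $\Omega_2$ be its complement. Define
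\begin{equation}
N=\int\psi^2,\qquad I=\int_{\Omega_1}u\psi^2,\qquad k=\frac{\|\partial\psi\|_2^2}{C},\qquad
w_i^2=\int_{\Omega_i}u^4,
\end{equation}
and $w^2=w_1^2+w_2^2$. We may assume $N>0$, since otherwise $U\ge0$.

The gradient of a modulus does not exceed the modulus of the gradient. So Eq.~(\ref{Sob}) gives $K\ge C(w+k)$. The Cauchy--Schwarz and H\"older inequalities, combined with Eqs.~(\ref{Sob}) and (\ref{GN}), give
\begin{equation}
\int_{\Omega_1}u^2\psi^2\ge\frac{I^2}{N},\qquad\frac{I^2}{N}\le\gamma w_1k,\qquad\int_{\Omega_2}u^2\psi^2\le w_2k .
\end{equation}
Moreover, $m_0^2N-\tau I\ge-\tau^2I^2/(4m_0^2N)$.

Put $\sigma=C^2/(4S_0)=0.0658$ and $\theta=\tau^2/(4m_0^2)-b$, so that $0<\theta<0.382$. Then
\begin{align}
E&\ge m_0^2N-\tau I+b\,\frac{I^2}{N}-nw_2k+\lambda_Hw^2+\sigma(w+k)^2\nonumber\\
&\ge-(\gamma\theta w_1+nw_2)\,k+(\lambda_H+\sigma)w^2+2\sigma wk+\sigma k^2\nonumber\\
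&\ge wk\left[2\sigma+2\sqrt{\sigma(\sigma+\lambda_H)}-\sqrt{\gamma^2\theta^2+n^2}\right].
\end{align}
The first two terms in the bracket add up to more than $0.315$, and the last square root is less than $0.313$. Hence $E\ge0$ for every configuration, which proves Result III.

\begin{thebibliography}{99}
\bibitem{NA62} NA62 Collaboration, arXiv:2607.16413.
\bibitem{EKMY} M.~Endo, T.~Kitahara, S.~Mishima and K.~Yamamoto, Phys.\ Lett.\ B 771 (2017) 37, arXiv:1612.08839.
\bibitem{BBLS} M.~Blanke, A.~J.~Buras, C.~Lazzeroni and J.~C.~Swallow, arXiv:2607.19055, and references therein.
\bibitem{CI} G.~Colangelo and G.~Isidori, JHEP 09 (1998) 009, hep-ph/9808487.
\bibitem{TY} M.~Tanimoto and K.~Yamamoto, PTEP 2016 (2016) 123B02, arXiv:1603.07960.
\bibitem{CD} J.~A.~Casas and S.~Dimopoulos, Phys.\ Lett.\ B 387 (1996) 107, hep-ph/9606237.
\bibitem{Park} J.-h.~Park, Phys.\ Rev.\ D 83 (2011) 055015, arXiv:1011.4939.
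\bibitem{EMUY} M.~Endo, S.~Mishima, D.~Ueda and K.~Yamamoto, Phys.\ Lett.\ B 762 (2016) 493, arXiv:1608.01444.
\bibitem{Endo} M.~Endo, T.~Goto, T.~Kitahara, S.~Mishima, D.~Ueda and K.~Yamamoto, JHEP 04 (2018) 019, arXiv:1712.04959.
\bibitem{CDKN} A.~Crivellin, G.~D'Ambrosio, T.~Kitahara and U.~Nierste, Phys.\ Rev.\ D 96 (2017) 015023, arXiv:1703.05786.
\bibitem{CGM} S.~Coleman, V.~Glaser and A.~Martin, Commun.\ Math.\ Phys.\ 58 (1978) 211.
\bibitem{BL} H.~Brezis and E.~H.~Lieb, Commun.\ Math.\ Phys.\ 96 (1984) 97; K.~Blum, M.~Honda, R.~Sato, M.~Takimoto and K.~Tobioka, arXiv:1611.04570.
\bibitem{lower} A.~Aravind, D.~Lorshbough and S.~Paban, arXiv:1401.1230; R.~Sato and M.~Takimoto, arXiv:1707.01099.
\bibitem{Dirac} P.~J.~Fox, A.~E.~Nelson and N.~Weiner, hep-ph/0206096; G.~D.~Kribs, E.~Poppitz and N.~Weiner, arXiv:0712.2039; E.~Dudas, M.~Goodsell, L.~Heurtier and P.~Tziveloglou, arXiv:1312.2011.
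\bibitem{MM} A.~Masiero and H.~Murayama, hep-ph/9903363; A.~J.~Buras, G.~Colangelo, G.~Isidori, A.~Romanino and L.~Silvestrini, hep-ph/9908371.
\bibitem{Blanke} M.~Blanke, arXiv:0904.2528.
\bibitem{BBCJ} C.~Bobeth, A.~J.~Buras, A.~Celis and M.~Jung, JHEP 07 (2017) 124, arXiv:1703.04753.
\bibitem{master} J.~Aebischer, C.~Bobeth, A.~J.~Buras, J.-M.~G\'erard and D.~M.~Straub, arXiv:1807.02520.
\bibitem{HR} L.~J.~Hall and L.~Randall, Phys.\ Rev.\ Lett.\ 65 (1990) 2939.
\bibitem{CN} A.~Crivellin and U.~Nierste, arXiv:0810.1613.
\bibitem{UTfit} UTfit Collaboration, arXiv:0707.0636.
\bibitem{Sobolev} T.~Aubin, J.\ Diff.\ Geom.\ 11 (1976) 573; G.~Talenti, Ann.\ Mat.\ Pura Appl.\ 110 (1976) 353.
\bibitem{Nasibov} Sh.~M.~Nasibov, Soviet Math.\ Dokl.\ 40 (1990) 110.
\bibitem{Beckner} W.~Beckner, Ann.\ Math.\ 102 (1975) 159.
\end{thebibliography}

\end{document}
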